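# Convergence to a steady profile in the birth-and-spread model of crystal growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the level-set mean curvature flow equation with unit driving force and a compactly supported source $f\ge 0$ in $\mathbb R^n$, $n\ge2$. Its solutions grow with an asymptotic speed $c$. Giga asked whether $u(x,t)-ct$ converges as $t\to\infty$. We prove that it does for every source of class $C^n$, without symmetry or geometric assumptions. The initial datum is any bounded uniformly continuous function if $c>0$, and vanishes at infinity if $c=0$.

## 1. Introduction

The birth-and-spread model describes the height $u$ of a crystal by

$$u_t=\Big(\operatorname{div}\frac{Du}{|Du|}+1\Big)|Du|+f(x)\quad\text{in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1.1}$$

Here $n\geq2$, the source $f\ge0$ is Lipschitz with compact support, and $u_0$ is bounded and uniformly continuous. Solutions are viscosity solutions.

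### Known results

The equation was derived in [11]. Giga, Mitake, Ohtsuka and Tran [10] proved that $c=\lim_{t\to\infty}u(x,t)/t$ exists; it depends only on $f$. Giga's ICM address [8] raised the question whether

$$u(x,t)-ct\to u_\infty(x)\quad\text{locally uniformly as }t\to\infty. \tag{1.2}$$

The limit is then a stationary solution of the equation with source $f-c$.

The best results I know are those of Giga, Mitake and Tran [12, Theorems 1.1 and 1.2]. They prove (1.2) for $f\in C_c^1$ in two cases.

1. Both $f$ and $u_0$ are radial. The equation then reduces to a concave first-order equation.
2. We have $u_0=0$, and $\{f=\max f\}$ contains a ball of radius $n-1$ and is a union of domains satisfying a curvature condition. In this case $c=\max f$.

They leave the nonradial problem open, even when $\{f=\max f\}$ contains such a ball. The same state of the art is reported in [4], which treats a variant with a cut-off. The general convergence theorems for degenerate second-order equations [3, 13] do not apply: the operator in (1.1) is neither convex nor concave, and it degenerates everywhere, in a direction that depends on the solution.

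### The new result

**Theorem 1.** *Let $n\ge2$, let $0\le f\in C_c^1(\mathbb R^n)$, and let $u_0$ be bounded and uniformly continuous. Then (1.2) holds in each of the following cases:*

* *(a) $c>0$, and $c$ is a limit of regular values of $f$ both from above and from below;*
* *(b) $c=\max f>0$;*
* *(c) $c=0$, and $u_0(x)\to0$ as $|x|\to\infty$.*

Values not attained by $f$ count as regular. Sard's theorem gives the following.

**Corollary 2.** *Let $0\le f\in C_c^n(\mathbb R^n)$. Then (1.2) holds for every continuous $u_0$ vanishing at infinity. If $c>0$, it holds for every bounded uniformly continuous $u_0$.*

In the physical dimension $n=2$, this covers all $C^2$ sources. I do not treat merely Lipschitz sources, $C^1$ sources with $c>0$ that satisfy neither (a) nor (b), or nondecaying data when $c=0$.

### Method

The starting point is the strategy of Ley and Nguyen [13], which builds on [1, 2]. For a limit solution $U$, one measures the failure of monotonicity in time by

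$$m_\eta=\sup_{x,\ t\le t'}\{U(x,t)-U(x,t')-\eta(t'-t)\}. \tag{1.3}$$

If $m_\eta>0$, one propagates the extremal set by a strong maximum principle where the diffusion acts. One then finishes with a first-order argument involving a multiplier close to $1$.

Here the diffusion acts only along the level sets of the solution, which may be singular. We turn $m_\eta>0$ into a nondecreasing solution that pauses (§3), and study the set $Z$ where its longest pauses begin. A strong maximum principle along level sets shows that, at regular points of $f$ in $\{f>c-\eta\}$, the set $Z$ consists of level surfaces of $f$ (§§4–5). Closed surfaces of this kind can only move inwards. This confines part of $Z$ to a region where scaling gives a contradiction (§6).

Several other ingredients adapt classical ideas. These are Ilmanen's avoidance principle, the subharmonicity of $-\log\operatorname{dist}$ in mean convex domains (Harvey–Lawson), the integral inequalities and clearing-out lemmas of Brakke and Evans–Spruck, the Poincaré inequality of De Giorgi–Carriero–Leaci, and the scaling argument of Bénilan–Crandall. We also use the following theorem.

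**Theorem A** (De Philippis–Rindler [6, Corollary 1.13]). *Let $\mu$ be a finite $d\times d$ matrix-valued measure on $\mathbb R^d$ whose row-wise divergence is a finite measure. Then $d\mu/d|\mu|$ has rank at most $d-1$ almost everywhere for the Lebesgue-singular part of $|\mu|$.*

## 2. Reduction to monotonicity in time

Fix $R\ge n$ with $\operatorname{supp}f\subset B_R$. For a unit vector $\nu$, put $P_\nu=I-\nu\otimes\nu$. For bounded Lipschitz $g$, a *solution with source $g$* is a viscosity solution of

$$u_t=\operatorname{tr}(P_\nu D^2u)+|Du|+g(x),\qquad \nu=Du/|Du|.$$

If a test function has zero gradient, the inequality is required for some unit $\nu$. We use the following standard facts [5, 7, 9].

**(F1)** The Cauchy problem is well posed for uniformly continuous data. Comparison holds on bounded cylinders, and on unbounded ones for uniformly continuous functions. Sub- and supersolutions have the usual stability properties.

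**(F2)** Sub- and supersolutions with source $0$ are preserved by composition with continuous nondecreasing functions. Hence, if $u$ solves (1.1) and $u\ge k$ on $B_R$ at all times, then $\max(u,k)$ is also a solution with source $f$.

**(F3)** On a bounded time interval, a Lipschitz solution with source $g$ is a locally uniform limit of smooth solutions of
$$w^\varepsilon_t=W\big(\operatorname{div}(Dw^\varepsilon/W)+1\big)+g^\varepsilon,\qquad W=\sqrt{\varepsilon^2+|Dw^\varepsilon|^2},$$
with $Dw^\varepsilon$ and $Dg^\varepsilon$ uniformly bounded. One mollifies the data and the source; the gradient bound follows by comparison with translates.

We need a version of the Lipschitz estimate of [10].

**Lemma 2.1.** *Let $u$ be a uniformly continuous solution with source $g$ on $\mathbb R^n\times I$, where $I=\mathbb R$ or $I=[0,T)$. Suppose that $|u_t|\le A$ and that $u(x,t)-u(y,t)-A|x-y|$ is bounded above. If $I=[0,T)$, suppose also that $u(\cdot,0)$ is $A$-Lipschitz. Then $|Du|\le 2A+64nG$, where $G=\|g\|_\infty+\|Dg\|_\infty$.*

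*Proof.* Let $L>2A+64nG$, and suppose that $u(x,t)-u(y,t)-L|x-y|$ is positive somewhere. Subtract $\varepsilon\sqrt{1+|x|^2}$, and also $\varepsilon\sqrt{1+t^2}$ or $\varepsilon/(T-t)$ according to $I$. The maximum is attained at an interior time, and $d=|x-y|$ stays in a compact subset of $(0,\infty)$ as $\varepsilon\to0$.

Put $e=(x-y)/d$. The theorem on sums [5] gives bounded matrices $X,Y$ and a number $a\in[-A,A]$ with

$$a\le \operatorname{tr}(P_eX)+L+g(x)+o(1),\qquad a\ge \operatorname{tr}(P_eY)+L+g(y)-o(1),$$

and $X\xi\cdot\xi-Y\xi'\cdot\xi'\le 2L|\xi-\xi'|^2/d$. Take $\xi=\lambda\xi'$ with $0<\lambda<1$, and sum over an orthonormal basis of $e^\perp$. Since $L+g(x)-a\ge L/2$,

$$(1-\lambda^2)L/2-2G\min(d,1)\le 2nL(1-\lambda)^2/d+o(1).$$

The choice $1-\lambda=\min(d,1)/(8n)$ gives $L\le64nG$, a contradiction. ∎

If the initial datum has bounded first and second derivatives, comparison bounds $u_t$. By Lemma 2.1, $u$ is then Lipschitz on $\mathbb R^n\times[0,\infty)$. By mollification and comparison, solutions whose data have a common Lipschitz constant have a common modulus of continuity on $\mathbb R^n\times[0,\infty)$.

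Set
$$\Pi(x)=-c\int_R^{\max(|x|,R)}\frac{r\,dr}{r-n+1}.$$
Then $ct+\Pi$ is a solution with source $0$ for $|x|>R$.

**Lemma 2.2.** *The solution of (1.1) satisfies $ct+\Pi-C\le u\le(ct+\Pi)_++C$.*

*Proof.* By comparison we may take $u_0=0$. Then $u$ is Lipschitz, nonnegative and nondecreasing in $t$. Let $\underline m(t)$ and $\overline m(t)$ be its minimum and maximum on $\overline B_R$.

Comparison outside $B_R$ gives $u(\cdot,t)\le\overline m(t)$ everywhere, so $\overline m$ is subadditive. By (F2) and comparison,
$$\max\{u(x,T+t),\underline m(T)\}\ge \underline m(T)+u(x,t),$$
so $\underline m$ is superadditive. Since $\overline m-\underline m$ is bounded, Fekete's lemma gives $\underline m(t)\le ct\le\overline m(t)$. Thus $|u-ct|\le C$ on $\overline B_R$. Outside $B_R$, compare with $ct+\Pi-C$ and $(ct+\Pi+C)_+$. ∎

Property (1.2) is preserved under uniform limits of initial data. So we assume from now on that $u_0$ is smooth with bounded derivatives. In case (c) we also assume, after enlarging $R$, that $\operatorname{supp}u_0\subset B_R$.

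Call $U$ *admissible* if it is a Lipschitz solution on $\mathbb R^n\times\mathbb R$ with source $f-c$ and $U-\Pi$ is bounded. A *limit solution* is a locally uniform limit of $u(x,t+t_j)-c(t+t_j)$ with $t_j\to\infty$. Limit solutions exist and are admissible.

**Lemma 2.3.** *In case (c) there is $\gamma\ge0$ such that $\liminf_{t\to\infty}u\ge\gamma$ locally uniformly and $u\le\gamma$ for $|x|\ge3R$. Moreover, every limit solution is nondecreasing in $t$.*

*Proof.* The function $u$ is bounded and is a supersolution with source $0$. If a superlevel set contains a ball of radius $R$, it later contains the concentric balls with radii solving $r'=1-(n-1)/r$. These exhaust $\mathbb R^n$. Hence $\min_{\overline B_R}u(\cdot,t)$ increases to a limit $\gamma$, and $\liminf u\ge\gamma$ locally uniformly. Using a ball on which $u_0=0$, we get $\gamma\ge0$.

Let $|y|\le R$ and $|x|\ge3R$. The half-space of points closer to $x$ than to $y$ misses $B_R$. Comparing $u$ there with the reflection of $u_+$ gives $u(x,t)\le u_+(y,t)$. Hence $u(x,t)\le\gamma$.

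Let $U$ be a limit solution. Then $V=U-\gamma$ vanishes for $|x|\ge3R$. Fix $\delta>0$. Since $Df=0$ on $\{f=0\}$, there is $\beta$ with $\beta f+x\cdot Df\ge-\delta$. For $\lambda>1$ close to $1$, the function $V^\lambda=\lambda^{\beta-2}V(\lambda x,\lambda^2t)$ is a supersolution with source
$$\lambda^\beta f(\lambda x)\ge f(x)-2\delta(\lambda-1).$$
Comparison gives $V^\lambda\ge V-(\lambda-1)(C_\delta+2\delta t)$ for $t\ge0$. Differentiating at $\lambda=1$, we get $V_t\ge-\delta-C'_\delta/t$ a.e. for $t>0$. The same estimate holds for every time translate of $V$. Thus $V_t\ge-\delta$, and $\delta$ is arbitrary. ∎

The rest of the paper proves the corresponding statement for $c>0$.

**Proposition 2.4.** *In cases (a) and (b), every admissible $U$ is nondecreasing in $t$.*

*Proof of Theorem 1.* Take a limit solution $U$. It is nondecreasing, so it converges as $t\to\infty$ to a stationary solution $u_\infty$. By a diagonal argument, $u(\cdot,t_j)-ct_j\to u_\infty$ locally uniformly for some $t_j\to\infty$.

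Fix $\varepsilon>0$. If $c>0$, choose $k<\inf_{B_R\times[0,\infty)}(u-ct)$. If $c=0$, put $k=\gamma-\varepsilon$. For large $j$, the functions
$$\max\{u(x,t_j+t)-ct_j,\ k\},\qquad \max\{u_\infty(x)+ct,\ k\}$$
are solutions for $t\ge0$, by (F2). By Lemmas 2.2 and 2.3, they differ at $t=0$ by at most $\varepsilon$ on all of $\mathbb R^n$ when $j$ is large. Comparison preserves this bound. On each compact set the truncations are inactive for large $t$, which proves (1.2). ∎

## 3. The longest pause

From now on $c>0$. We suppose that some admissible $U$ is not nondecreasing in $t$, and seek a contradiction.

**Lemma 3.1.** *If $U_1,U_2$ are admissible, then $\sup(U_1-U_2)=\sup_{\overline B_R\times\mathbb R}(U_1-U_2)$.*

*Proof.* After adding a constant, it suffices to show that $U_1\le U_2$ on $\overline B_R\times\mathbb R$ implies $U_1\le U_2$ everywhere. Outside $\overline B_R$, the functions $\max(U_i+ct,k)$ are solutions with source $0$. Both equal $k$ for very negative $t$. Apply comparison and let $k\to-\infty$. ∎

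Choose $\eta\in(0,c)$ such that $m_\eta>0$ in (1.3). From now on,
$$g=f-c+\eta .$$
Note that $\{g>0\}\subset B_R$.

**Lemma 3.2.** *There are $\ell>0$ and a solution $w$ on $\mathbb R^n\times\mathbb R$ with source $g$ such that:*

1. *$w$ is nondecreasing in $t$, and $w-\eta t$ is admissible;*
2. *$w(x,t+h)>w(x,t)$ everywhere if $h>\ell$;*
3. *$w(x,t+\ell)=w(x,t)$ at some point of $\overline B_R\times\mathbb R$.*

*Proof.* By Lemma 3.1, (1.3) has a maximizing sequence with $x\in\overline B_R$. Along it, $t'-t$ is bounded. Replacing $U$ by a limit of time translates, we may assume that the supremum is attained at $(x_0,t_0,t_0')$. Necessarily $t_0<t_0'$. Put

$$\underline w(x,t)=\sup_{r\le t}\{U(x,r)+\eta r\},\qquad \overline w(x,t)=m_\eta+\inf_{r\ge t}\{U(x,r)+\eta r\}.$$

These are envelopes of time translates of a solution. So they are, respectively, a Lipschitz subsolution and supersolution with source $g$. They are nondecreasing in $t$ and stay within bounded distance of $\Pi+\eta t$. Moreover $\underline w\le\overline w$ and $\underline w(x_0,t_0)\ge\overline w(x_0,t_0')$.

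Let $w^T$ be the solution with datum $\underline w(\cdot,-T)$ at time $-T$. By comparison, $\underline w\le w^T\le\overline w$, the family increases with $T$, and
$$0\le w^{T-r}(x,t+r)-w^T(x,t)\le Cr\qquad(r\ge0).$$
The $w^T$ have a common modulus of continuity. Their limit $w$ is therefore a uniformly continuous solution with $0\le w_t\le C$. It is Lipschitz by Lemma 2.1, and $w(x_0,t_0)=w(x_0,t'_0)$.

The function $h\mapsto\inf_{x,t}\{w(x,t+h)-w(x,t)\}$ is continuous, tends to infinity, and vanishes at $t_0'-t_0$. Let $\ell$ be its largest zero. Then (1) and (2) hold. By Lemma 3.1, the infimum for $h=\ell$ is approached along points $(x_j,t_j)$ with $x_j\in\overline B_R$. A limit of $w(x,t+t_j)-\eta t_j$ satisfies (1)–(3). ∎

Fix this $w$, with Lipschitz constant $L\ge1$. For $0<h\le\ell$, define the closed sets
$$Z^h=\{(x,t):w(x,t+h)=w(x,t)\},\qquad Z=Z^\ell .$$

**Sheets.** By (2), distinct points of $Z$ with the same $x$ are more than $\ell$ apart. Let $(x_0,t_0)\in Z$ with $g(x_0)>0$, and put $I=(t_0-\ell/4,t_0+\ell/4)$. If $B$ is a small ball centred at $x_0$, then $\overline B\subset\{g>0\}$ and

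$$Z\cap(\overline B\times\overline I)=\{(x,\tau(x)):x\in K\},$$

where $K$ is compact, $\tau$ is continuous, and $|\tau-t_0|<\ell/8$. Put $v=w(\cdot,t_0+\ell/2)$, so that $w(x,\tau(x))=v(x)$ on $K$. We call $(B,I,K,\tau,v)$ a *sheet* at $(x_0,t_0)$.

## 4. A maximum principle for $Z$

We add a variable $s$ for the value of $w$. For $\phi=\phi(x,s,t)$, the symbols $D\phi$ and $D^2\phi$ denote derivatives in $x$ only. Put

$$\mathcal L_\nu\phi=\phi_t+g(x)\phi_s-\operatorname{tr}(P_\nu D^2\phi).$$

**Lemma 4.1.** *Let $\phi\in C^2$.*

*(a) Let $q$ be a continuous supersolution with source $g$. Suppose that $\phi$ restricted to $\{s\ge q(x,t)\}$ has a local minimum at a point where $D\phi\ne0$. Then $\mathcal L_\nu\phi+|D\phi|\le0$ there, with $\nu=D\phi/|D\phi|$.*

*(b) At a local minimum of $\phi$ restricted to the graph of $w$, we have $\mathcal L_\nu\phi\le|D\phi|$ for some unit $\nu$.*

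*Proof.* The equations $\mathcal L_\nu\Theta\pm|D\Theta|=0$, with $\nu=D\Theta/|D\Theta|$, are geometric in $(x,s)$. Their subsolutions are preserved by smooth increasing changes of the unknown. By stability, they are preserved by continuous nondecreasing ones.

For (a), $s-q$ is a subsolution of the equation with the plus sign. Taking a decreasing limit, so is the indicator of $\{s\ge q\}$. Test it with $\phi$.

For (b), both $w-s$ and $s-w$ are subsolutions of the equation with the minus sign. Hence so is $\Phi(w-s)$ whenever $\Phi$ is continuous and locally monotone. Such functions $\Phi$, chosen constant near $0$, decrease to $1_{\{0\}}$. So the indicator of the graph is a subsolution, and we test it with $\phi$. ∎

The next proposition is the main tool. Its inequality holds in all directions $\nu$ at once.

**Proposition 4.2.** *Let $0<h\le\ell$, and let $B$ be a ball with $\overline B\subset\{g>0\}$. There are smooth functions $\chi_k$, each defined near the graph of $w$ over $B\times\mathbb R$, and numbers $\varepsilon_k\to0$, such that*

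$$0\le\chi_k\le2,\qquad \mathcal L_\nu\chi_k+|D\chi_k|\le\varepsilon_k\quad\text{for all unit }\nu. \tag{4.1}$$

*Their values at $(x,w(x,t),t)$ satisfy:*

1. *$\chi_k\to0$ locally uniformly off $Z^h$;*
2. *$\liminf\chi_k\ge1/2$ at every point of $Z^h$;*
3. *$\chi_k\to1$ a.e. on $Z^h\cap\{Dw\ne0\}$.*

*Proof.* **Step 1: a distance function.** Put
$$q(x,t)=\min_{r\ge0}\{w(x,t+r)+(r-h)^2\}.$$
This is an $L$-Lipschitz supersolution with $q\ge w$ and $\{q=w\}=Z^h$. A minimizer satisfies $|r-h|\le\sqrt{q-w}$. Varying $t$ with $t+r$ fixed gives $|q_t|\le2\sqrt{q-w}$ a.e. on $\{q-w<h^2\}$.

Let $B'$ be a slightly larger ball than $B$. Choose $\gamma>0$, and then a small $b_1>0$, so that $g\ge2\gamma$ within distance $b_1$ of $B'$ and $|q_t|\le\gamma$ on $\{q-w<2Lb_1\}$. For small $\delta>0$, define

$$b(x,s,t)=\operatorname{dist}\big(x,\{q(\cdot,t)\le s-2\delta\}\big)\quad\text{on }\ \mathcal O=\{x\in B',\ |s-w(x,t)|<\delta\}.$$

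The function $b$ is lower semicontinuous and $1$-Lipschitz in $x$, and $b\ge\delta/L$.

**Step 2: an inequality for $b$.** Let a smooth $\psi$ touch $b$ from below at $(x_0,s_0,t_0)\in\mathcal O$, where $b<b_1$. Let $y_0$ be a nearest point in the definition of $b$, and put $e=(x_0-y_0)/b$. Then $D\psi=e$.

We have $(q-w)(y_0,t_0)\le Lb_1$, so $|q_t|\le\gamma$ near $(y_0,t_0)$. It follows that $b(x_0,s_0+\gamma|r|,t_0+r)\le b(x_0,s_0,t_0)$ for small $r$. Thus $|\psi_t|\le-\gamma\psi_s$. Since $g\ge2\gamma$, there is $\lambda>0$ with

$$\psi_t+g(x_0)\psi_s=\lambda^2\big(\psi_t+g(y_0)\psi_s\big),\qquad |\lambda^2-1|\le C_0b/2,$$

where $C_0=2\|Dg\|_\infty/\gamma$. If $\psi_s=0$, we take $\lambda=1$.

Fix a unit $\nu$ and put $\kappa=|e\cdot\nu|$. Let $Q$ be the plane rotation through the angle $\arccos\kappa$ that maps $e^\perp$ onto $\nu^\perp$. Put $X(y)=x_0+\lambda^{-1}Q(y-y_0)$. The function
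$$\phi(y,s,t)=|X(y)-y|-\psi(X(y),s,t)$$
has a local minimum on $\{s\ge q+2\delta\}$ at $(y_0,s_0,t_0)$, and $D\phi=-e$ there. Lemma 4.1(a), multiplied by $\lambda^2$, gives

$$\mathcal L_\nu\psi\ \ge\ \lambda^2-\frac{|P_e(Q-\lambda I)P_e|^2}{b}
=\lambda^2-\frac{(\lambda-\kappa)^2+(n-2)(\lambda-1)^2}{b},$$

where the matrix norm is Hilbert–Schmidt. Since
$$(\lambda-\kappa)^2\le(1-\kappa^2)(1+2|\lambda-1|)+(\lambda-1)^2,$$
we obtain, with $C_1$ independent of $\delta$,

$$\mathcal L_\nu\psi-1\ge-(1-\kappa^2)(b^{-1}+C_0)-C_1b .$$

We may assume $C_0b_1<1$. On $(0,b_1]$, the function $F(b)=\log b-C_0b$ satisfies $0<F'\le1/b$ and $-F''\ge(b^{-1}+C_0)F'$. Therefore

$$\mathcal L_\nu F(\psi)-|DF(\psi)|=F'\cdot(\mathcal L_\nu\psi-1)-F''\cdot(1-\kappa^2)\ge-C_1 .$$

Define
$$\chi^0=\frac{F(b_1)-F(\min(b,b_1))}{|\log\delta|}.$$
This bounded upper semicontinuous function satisfies $\mathcal L_\nu\chi^0+|D\chi^0|\le C_1/|\log\delta|$ in the viscosity sense in $\mathcal O$, for every $\nu$. Where $b\ge b_1$ this is automatic, because $\chi^0$ attains its minimum there.

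**Step 3: smoothing.** First take a sup-convolution in $(s,t)$. It preserves the inequalities and produces a Lipschitz function. Next take a sup-convolution in $x$ at a much smaller scale. The result is semiconvex and satisfies the inequalities a.e., hence in distributions, up to an arbitrarily small error. Finally, mollify. The inequalities are convex, and the error caused by $g(x)$ is again arbitrarily small because the $s$-derivative is already bounded.

If all scales are much smaller than $\delta/L$, the resulting function $\chi$ satisfies

$$\frac{-\log(\delta+d_\delta)-C}{|\log\delta|}\le\chi(x,w(x,t),t)\le\frac{C+\log_+\frac1{q-w+\delta}}{|\log\delta|},$$

where $d_\delta=\operatorname{dist}(x,\{q(\cdot,t)\le w(x,t)-3\delta\})$. Taking $\delta=\delta_k\to0$ gives (4.1) and (1).

At a.e. point of $Z^h\cap\{Dw\neq0\}$, the function $q$ is differentiable with $Dq=Dw\ne0$. There $d_\delta=O(\delta)$, which gives (3).

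For (2), let $(x_0,t_0)\in Z^h$ with $x_0\in B$. Near this point $|q_t|\le\gamma$ and $g\ge2\gamma$. So $q(\cdot,t_0)$ is a viscosity supersolution of $-\operatorname{tr}(P_{Dq/|Dq|}D^2q)=\gamma$ near $x_0$. Consequently $q(\cdot,t_0)+\gamma|x-x_0|^2/(2n)$ has no local minimum near $x_0$. Minimizing it over small closed balls gives $d_\delta=O(\sqrt\delta)$, which proves (2). ∎

Let $\widehat Z=\{(x,w(x,t),t):(x,t)\in Z\}$.

**Lemma 4.3.** *Let $p=(x_0,s_0,t_0)\in\widehat Z$ with $g(x_0)>0$. Suppose that $\phi\in C^2$ satisfies $\mathcal L_\nu\phi>|D\phi|$ at $p$ for all $\nu$. Then $p$ is not a local minimum of $\phi$ on $\widehat Z$, on $\widehat Z\cap\{t\le t_0\}$, or on $\widehat Z\cap\{s\le s_0\}$.*

*Proof.* Suppose it is. Adding a quartic term, we may assume that the minimum is strict. Adding $M(t-t_0)_+^3$ or $M(s-s_0)_+^3$ with $M$ large reduces the last two cases to the first, at a nearby point.

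Take $h=\ell$ in Proposition 4.2, and let $\chi^*$ be the upper relaxed limit of $\chi_k$ on the graph of $w$. It vanishes off $\widehat Z$ and takes values in $[1/2,2]$ on $\widehat Z$. For large $M$, the function $M\phi-\chi^*$ has a local minimum on $\widehat Z$ at a point $p'$ near $p$. Because $\chi^*$ drops by at least $1/2$ off $\widehat Z$, this is a local minimum on the whole graph.

Along a subsequence, $M\phi+|\cdot-p'|^4-\chi_k$ therefore has local minima on the graph converging to $p'$. Lemma 4.1(b) and (4.1) give $\mathcal L_\nu\phi\le|D\phi|$ at $p'$ for some $\nu$. This is a contradiction. ∎

**Lemma 4.4 (clearing out).** *In any sheet, every neighbourhood of every point of $K\cap B$ meets $K\cap\{Dv\ne0\}$ in a set of positive Lebesgue measure.*

*Proof.* Let $x_0\in K\cap B$ and $m=n-1$. We work in a small closed ball $\overline B_r(x_0)\subset B$. For $y$ in this ball and $a,\sigma>0$, put
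$$G_{a,j}(x,\sigma)=\sigma^{j-m/2}e^{-a\xi^2/4},\qquad \xi=|x-y|/\sqrt\sigma .$$
With $\sigma$ in the role of $s$, a direct computation gives

$$\frac{\sigma}{G_{a,j}}\big(\mathcal L_\nu G_{a,j}-|DG_{a,j}|\big)\ge jg+(g-a)\Big(\frac{a\xi^2}4-\frac m2\Big)-\frac{a|x-y|}2 .$$

For $j=0$ and $a=g(y)$, the right side is at least $-C\sqrt\sigma(1+\xi^3)$. For $j=1/2$ and $a'=(1-\frac1{2m})g(y)$ in place of $a$, it is at least $g(y)/8$ if $r$ is small. Since $a'<a$, there is $M$ independent of $y$ such that
$$\rho_y=G_{a,0}+MG_{a',1/2}$$
satisfies $\mathcal L_\nu\rho_y\ge|D\rho_y|$ in the ball, for all $\sigma>0$ and all $\nu$.

Choose $M_1$ with $M_1g>2m+2r$ in the ball. Put $s_0=v(x_0)$ and take $s_1\in(s_0-r^2/M_1,s_0)$. We claim that the compact set $S=K\cap\overline B_r(x_0)\cap\{v=s_1\}$ has $\mathcal H^m(S)>0$.

Otherwise, cover $S$ by finitely many balls $B_{r_i}(y_i)$, with $y_i\in S$ and $\sum r_i^m$ as small as we wish. Put

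$$\phi=|x-x_0|^2+M_1(s-s_1)+r^2e^{\|g\|_\infty/4}\sum_ir_i^m\rho_{y_i}(x,s-s_1+r_i^2).$$

Minimize $\phi(x,v(x))$ over $K\cap\overline B_r(x_0)\cap\{s_1\le v\le s_0\}$. Its value is at least $r^2$ where $|x-x_0|=r$ or $v=s_1$. At $x_0$ it is less than $r^2$ if $\sum r_i^m$ is small. A minimizer therefore contradicts Lemma 4.3. This proves the claim, and the coarea formula finishes the proof. ∎

## 5. The set $Z$ consists of level surfaces of $f$

Fix a sheet $(B,I,K,\tau,v)$ at $(x_0,t_0)$. Let $w^\varepsilon$ be the approximations in (F3). Along a subsequence, $Dw^\varepsilon$ generates a Young measure $\mu_{x,t}$ on $B\times I$, with uniformly bounded support and barycentre $Dw$. For $G=G(x,s,t,\nu)$, write

$$\langle G\rangle=\iint_{B\times I}\int |p|\,G\big(x,w(x,t),t,p/|p|\big)\,d\mu_{x,t}(p)\,dx\,dt .$$

Put $\mathcal M\phi=\mathcal L_\nu\phi-\nu\cdot D\phi$. In integrals over $(x,t)$, functions of $s$ are evaluated at $s=w(x,t)$.

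**Lemma 5.1.** *Let $\phi\ge0$ be smooth near the graph of $w$, and vanish for $(x,t)$ outside a compact subset of $B\times I$. Then $\langle\mathcal M\phi\rangle\ge-C\iint\phi$, with $C$ independent of $\phi$.*

*Proof.* Put $N=Dw^\varepsilon/W$, $P=I-N\otimes N$ and $V=\operatorname{div}N+1$. Then
$$W_t=N\cdot D(WV+g^\varepsilon),\qquad \operatorname{div}(WP)=-W(V-1)N.$$
For $0\le\zeta\in C_c^\infty(B\times I)$, integration by parts gives

$$\iint W\big(\zeta_t-\operatorname{tr}(PD^2\zeta)-N\cdot D\zeta\big)=\iint\zeta\big(WV(V-1)-N\cdot Dg^\varepsilon\big)\ge-C\iint\zeta,$$

because $V(V-1)\ge-1/4$. Take $\zeta=\phi(x,w^\varepsilon,t)$. We have $|PDw^\varepsilon|\le\varepsilon$, $W-|Dw^\varepsilon|\le\varepsilon$, and
$$w_t^\varepsilon-\operatorname{tr}(PD^2w^\varepsilon)-N\cdot Dw^\varepsilon=g^\varepsilon+\varepsilon^2/W .$$
So the left integrand equals $|Dw^\varepsilon|\,\mathcal M\phi+o(1)$, with $\nu=Dw^\varepsilon/|Dw^\varepsilon|$. Let $\varepsilon\to0$. ∎

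Part (a) of the next lemma is the strong maximum principle along level sets. It says that the part of a level set of $v$ lying in $K$ has no boundary.

**Lemma 5.2.** *(a) For every bounded Borel function $\alpha$ on $\mathbb R^2$, the field $\alpha(v,\tau)1_KDv$ is curl-free in $B$.*

*(b) There is a function $m$ with $|Dv|1_K\le m\le C1_K$ such that, for every $0\le\zeta\in C_c^\infty(B)$, the vector measure*
$$T_\zeta=(v,\tau)_\#\big(\zeta\, m\,(g,1)\,dx\big)$$
*on $\mathbb R^2$ has a finite measure as its divergence.*

*Proof.* Let $h<\ell$ be close to $\ell$, and put $E_h=Z^h\cap(B\times I)$. By compactness, $E_h\subset\{|t-t_0|<\ell/8\}$. On $E_h$ we have $w=v$, and hence $Dw=Dv$ a.e.

The fibre of $E_h$ over any $x$ has length at most $\ell-h$. It equals $[\tau(x),\tau(x)+\ell-h]$ if $x\in K$. For fixed $x\notin K$, it is empty once $h$ is close enough to $\ell$.

Let $\chi_k$ come from Proposition 4.2. We have the product rule
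$$\mathcal M(\phi\psi)=\phi\mathcal M\psi+\psi\mathcal M\phi-2P_\nu D\phi\cdot D\psi.$$
For $\theta\in C_c^\infty(B\times I)$, this rule and (4.1) give
$$\mathcal M(\theta^2\chi_k^2)\le C_\theta(\chi_k^2+\varepsilon_k)-\theta^2|P_\nu D\chi_k|^2 .$$
Lemma 5.1 now yields, with constants independent of $h$,

$$\limsup_{k\to\infty}\,\langle\theta^2|P_\nu D\chi_k|^2\rangle\le C_\theta|E_h|\le C'_\theta(\ell-h). \tag{5.1}$$

(a) By (5.1) and Jensen's inequality, $D\chi_k\wedge Dw$ is bounded in $L^2_{\rm loc}(B\times I)$. Put $\Phi(r)=3r^2-2r^3$. The spatial curl of $\Phi(\chi_k(x,w,t))Dw$ is
$$\Phi'(\chi_k)\,D\chi_k\wedge Dw .$$
It tends to $0$ in $L^1_{\rm loc}$, since $\Phi'(\chi_k)\to0$ boundedly a.e. on $\{Dw\ne0\}$. The fields themselves converge to $1_{E_h}Dw$, which is therefore curl-free.

It remains curl-free after multiplication by $\alpha(w,t)$ with $\alpha$ smooth. Integrate in $t$, divide by $\ell-h$, and let $h\uparrow\ell$. This proves (a) for smooth $\alpha$. The monotone class theorem gives the general case.

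(b) Let $m_h$ be a weak-* limit point of $\chi_k^2\int|p|\,d\mu_{x,t}$. Then $|Dv|1_{E_h}\le m_h\le C1_{E_h}$. Take $0\le\vartheta\in C_c^\infty(I)$ equal to $1$ for $|t-t_0|\le\ell/8$, and a smooth $\alpha(s,t)$ with $0\le\alpha\le2$. Then

$$\mathcal M(\zeta\vartheta\alpha\chi_k^2)\le\zeta\vartheta\chi_k^2(\alpha_t+g\alpha_s)+C_\zeta1_{\operatorname{supp}\zeta\vartheta}\big(\chi_k^2+\chi_k|P_\nu D\chi_k|+\varepsilon_k\big).$$

Lemma 5.1, (5.1) and the Cauchy–Schwarz inequality give

$$\iint m_h\,\zeta\,(\alpha_t+g\alpha_s)\ge-C_\zeta(\ell-h),$$

where $C_\zeta$ does not depend on $\alpha$ or $h$.

Let $m$ be a weak-* limit point of $(\ell-h)^{-1}\int_Im_h\,dt$ as $h\uparrow\ell$. By the description of the fibres, $m$ has the stated bounds and
$$\int_Km\,\zeta\,\big(\alpha_t(v,\tau)+g\,\alpha_s(v,\tau)\big)\,dx\ge-C_\zeta .$$
Taking $\alpha=1\pm\alpha_0$ with $|\alpha_0|\le1$ proves (b). ∎

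**Lemma 5.3.** *The measure $\sigma=(v,\tau)_\#(|Dv|1_K\,dx)$ is singular with respect to Lebesgue measure on $\mathbb R^2$.*

*Proof.* Let $A$ be a Borel set on which $\sigma$ is at most $M$ times Lebesgue measure. It suffices to show that $\sigma(A)=0$. For an interval $J$, consider the vector measure in $B$

$$S_{s,J}=1_K\,1_A(s,\tau)\,1_J(\tau)\,\frac{Dv}{|Dv|}\,\mathcal H^{n-1}\big|_{\{v=s\}} .$$

Apply the coarea formula and Lemma 5.2(a), with an arbitrary factor depending on $v$. We find that, for a.e. $s$ and all $J$ with rational endpoints, $S_{s,J}$ is curl-free and has mass $m_J\le M|J|$.

Fix such an $s$, and write $S_{s,J}=D\varphi_J$ with $\varphi_J\in BV(B)$. This derivative is carried by a set of $\mathcal H^{n-1}$-measure $m_J$. By the $BV$ coarea formula, the perimeter measure of $\{\varphi_J>r\}$ is carried by the same set for a.e. $r$. So the perimeters $p(r)$ satisfy $p(r)\le m_J$ and $\int p(r)\,dr=m_J$. The relative isoperimetric inequality gives

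$$\inf_{a\in\mathbb R}\|\varphi_J-a\|_{L^1(B)}\le C\int p(r)^{n/(n-1)}dr\le C\,m_J^{n/(n-1)} .$$

Split a rational interval $J_0\supset I$ into $N$ equal intervals and sum. The $L^1$ distance from $\varphi_{J_0}$ to the constants is then at most $CN^{-1/(n-1)}$. Hence $S_{s,J_0}=0$. Integrating its mass in $s$ gives $\sigma(A)=0$. ∎

**Proposition 5.4.** *Suppose that $Df(x_0)\ne0$, and put $a_0=f(x_0)$. Let $Q\subset B$ be a neighbourhood of $x_0$ which, in $C^1$ coordinates with last coordinate $f$, is the product of a disc and an open interval $J$.*

*(a) The set $K\cap Q$ is a union of level sets $Q\cap\{f=a\}$. On each of them, $v$ and $\tau$ are constant.*

*(b) Let $T(a)$ be the value of $\tau$ on such a level set, and put $T(a)=+\infty$ for the other $a\in J$. Then the set $\{T\le t_0\}$ accumulates at $a_0$ from at least one side. On any such side, $T$ is finite, continuous, and strictly decreasing as $a$ moves away from $a_0$.*

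*Proof.* (a) Disintegrate $m\,dx=\int\pi_y\,d\bar\sigma(y)$ over $\bar\sigma=(v,\tau)_\#(m\,dx)$. Then
$$T_\zeta=\big(\pi_y(\zeta g),\pi_y(\zeta)\big)\,\bar\sigma .$$
The measure $\sigma$ is singular and $\sigma\le\bar\sigma$. Theorem A, applied to the rows $T_\zeta$ and $T_{\zeta'}$, gives
$$\pi_y(\zeta g)\,\pi_y(\zeta')=\pi_y(\zeta'g)\,\pi_y(\zeta)\qquad\text{for $\sigma$-a.e. }y.$$
Using a countable dense family of test functions, we see that $g$ is $\pi_y$-a.e. constant for $\sigma$-a.e. $y$. Thus $g=G(v,\tau)$ a.e. on $K\cap\{Dv\ne0\}$, for a bounded Borel function $G$.

By Lemma 5.2(a), both $1_KDv$ and $g1_KDv$ are curl-free. Hence $Df\wedge Dv=0$ a.e. on $K$. The Lipschitz potential of $\alpha(v,\tau)1_KDv$ therefore depends only on $f$ in $Q$. That is,
$$\alpha(v,\tau)1_KDv=\beta_\alpha(f)\,Df\quad\text{a.e. in }Q$$
for some function $\beta_\alpha$.

Take $\alpha=1$, $\alpha=s$ and $\alpha=t$. It follows that $K\cap\{Dv\ne0\}$ agrees a.e. in $Q$ with $\{f\in E\}$, where $E=\{\beta_1\ne0\}$, and that $v$ and $\tau$ are a.e. functions of $f$ there. By Fubini's theorem and continuity, for a.e. $a\in E$ the whole set $Q\cap\{f=a\}$ lies in $K$, with $v$ and $\tau$ constant on it. By Lemma 4.4, every point of $K\cap Q$ is a limit of points on such level sets. Since $K$ is closed and $v,\tau$ are continuous, (a) follows.

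(b) The function $T$ is lower semicontinuous, and its restriction to $\{T<\infty\}$ is continuous. By Lemma 4.3 with $\phi=t$, it has no finite local minimum. This gives the first claim.

Suppose that $a_1$ lies strictly between $a_0$ and $a_2$, and that $T(a_1)\le T(a_0)$. Then $T(a_2)<T(a_1)$, since otherwise $T$ would have an interior minimum between $a_0$ and $a_2$. This gives the second claim. ∎

## 6. The contradiction

A subset $Z'$ of $Y\subset\mathbb R^n\times\mathbb R$ is *past-open in $Y$* if every $(x_0,t_0)\in Z'$ has a neighbourhood $O$ with $Y\cap O\cap\{t\le t_0\}\subset Z'$.

**Lemma 6.1.** *Let $a_0>c-\eta$ be a regular value of $f$. Let $\Gamma$ be a component of $\{f=a_0\}$, and let $D$ be the bounded open set enclosed by $\Gamma$. Then $Z\cap\{x\notin D\}$ is past-open in $Z$.*

*Proof.* Otherwise, some $(x_0,t_0)\in Z$ with $x_0\in\Gamma$ is a limit of points of $Z$ with $x\in D$ and $t\le t_0$. By Proposition 5.4(b), $T$ is finite and strictly decreasing on the inner side of $\Gamma$.

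A thin closed inner collar $N$ of $\Gamma$ is foliated by nested connected level surfaces $\Gamma_a\subset\{f=a\}$. By Proposition 5.4(a), the set of $x\in\Gamma_a$ with $(x,T(a))\in Z$ is open and closed in $\Gamma_a$. So it is all of $\Gamma_a$, and $w(\cdot,T(a))$ is constant on $\Gamma_a$. Consequently, if $N$ is thin enough,
$$w(x,t)=V(f(x))\qquad\text{for }x\in N,\ |t-t_0-\ell/2|<\ell/4,$$
for a continuous function $V$.

By Lemma 4.3 with $\phi=s$, the function $V$ takes smaller values arbitrarily close to each leaf on its inner side. Hence $V$ is strictly decreasing inwards.

Take a leaf $\Gamma_a$ in the interior of $N$, and put $s_1=V(a)$. Consider
$$\phi(x,s)=M(s-s_1)_+^3-|x|^2 .$$
As $M\to\infty$, the minimizers of $\phi(x,V(f(x)))$ over $N$ approach the points of $N\cap\{V(f)\le s_1\}$ farthest from the origin. Those points lie on $\Gamma_a$. So for large $M$, the function $\phi$ has a local minimum on $\{s\ge w\}$ at a point with $x\ne0$ and $g(x)>0$. There $\mathcal L_\nu\phi\ge2(n-1)>0$, which contradicts Lemma 4.1(a). ∎

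We now discard the distant part of $Z$. Choose $M_0$ such that $w-\eta t>-M_0$ on $\overline B_R\times\mathbb R$. Put

$$w^-=\eta t+\Phi(w-\eta t),\qquad\Phi(r)=\min(r,2r+M_0),\qquad w^+(x,t)=w(x,t+\ell).$$

The function $w^-$ is a subsolution with source $g$. Indeed, it equals $w$ on $B_R$. Off $\operatorname{supp}f$, the function $w-\eta t$ has source $-c<0$, and $\Phi$ is a uniform limit of smooth functions with derivative at least $1$.

We have $w^-\le w^+$, with equality exactly on
$$Z_*=Z\cap\{w-\eta t\ge-M_0\}.$$
This set is closed and nonempty. It agrees with $Z$ over $B_R$, and it lies in $B_{R_1}\times\mathbb R$ for some $R_1$, because $\Pi\to-\infty$ at infinity.

Call $Z'\subset Z_*$ *invariant* if it is nonempty, closed, and past-open in $Z_*$. In the next lemma, the factor $1-\beta\varepsilon$ plays the role of the multiplier in [13].

**Lemma 6.2.** *Let $Z'$ be invariant, $\beta\in\mathbb R$ and $\theta\in\{0,1\}$. Put*
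$$k=\beta(f-c)+\theta(2g+x\cdot Df).$$
*Then $\inf_{Z'}k\le0$.*

*Proof.* Suppose that $k\ge3\kappa>0$ on $Z'$. For small $\varepsilon>0$, put $\lambda=1-\theta\varepsilon$ and

$$\widetilde w_\varepsilon=\eta t+(1-\beta\varepsilon)(w^--\eta t),\qquad w_\varepsilon(x,t)=\widetilde w_\varepsilon(\lambda x,\lambda^2t).$$

The rescaling changes the driving force from $1$ to $\lambda\le1$. So $w_\varepsilon$ is a subsolution with source
$$\lambda^2\big(\eta+(1-\beta\varepsilon)(f(\lambda x)-c)\big)=g-\varepsilon k+o(\varepsilon),$$
uniformly in $x$.

Each time slice $Z'(t)$ is open and closed in $Z_*(t)$. Choose an open set $O_t\subset B_{R_1}\cap\{k>2\kappa\}$ with $Z_*(t)\cap\overline O_t=Z'(t)\subset O_t$. Define

$$\Lambda(t)=\limsup_{\varepsilon\downarrow0}\ \varepsilon^{-1}\max_{\overline O_t}\,(w_\varepsilon-w^+)(\cdot,t).$$

On compact sets disjoint from $Z_*$, the quotient $(w_\varepsilon-w^+)/\varepsilon$ tends uniformly to $-\infty$. So only arbitrarily small neighbourhoods of $Z'(t)$ contribute to $\Lambda(t)$. By Lipschitz continuity, $\Lambda(t)>-\infty$ whenever $Z'(t)\ne\emptyset$.

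For fixed $t$ and small $\varepsilon$, we have $\lambda^2t\le t+\ell$. The monotonicity of $w$ then gives $w_\varepsilon\le w^++C\varepsilon$ on $B_{R_1}$. Hence $\Lambda\le C$, with $C$ independent of $t$.

Fix $t$, and let $t_1\le t\le t_2$ be close to $t$. Closedness and past-openness give
$$Z_*\cap(\partial O_t\times[t_1,t_2])=\emptyset,\qquad Z'(t_2)\subset O_t,\qquad Z_*(t_1)\cap\overline O_t\subset Z'(t_1).$$
Compare $w_\varepsilon+\varepsilon\kappa t$ with $w^+$ in $O_t\times[t_1,t_2]$. The lateral boundary does not contribute in the limit, so
$$\Lambda(t_2)\le\Lambda(t_1)-\kappa(t_2-t_1).$$
By Cousin's lemma, every compact interval can be partitioned into finitely many such intervals. The inequality therefore holds for all $t_1<t_2$. Choose $t_2$ with $Z'(t_2)\ne\emptyset$ and let $t_1\to-\infty$. This contradicts $\Lambda\le C$. ∎

**Lemma 6.3.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. If an invariant set $Z'$ contains a point $(x_0,t_0)$ with $g(x_0)\ge\eta/2$ and $|Df(x_0)|\ge\varepsilon$, then $\operatorname{osc}_{Z'}f\ge\delta$.*

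*Proof.* Put $e=Df(x_0)/|Df(x_0)|$. There is $r_0>0$, independent of $x_0$, such that $g>0$ and $e\cdot Df\ge\varepsilon/2$ at $x_0+re$ for $|r|\le r_0$.

By Proposition 5.4 and past-openness, for one choice of sign there is a continuous curve $(x_0\pm re,\,t(r))$ in $Z'$, with $t(0)=t_0$ and $t(r)$ strictly decreasing. Take such a curve on a maximal interval $[0,r_1)$ with $r_1\le r_0$.

Along the curve, $w$ is locally equal to $v(x_0\pm re)$ for a sheet, so it is $L$-Lipschitz in $r$. Since $w-\eta t$ is bounded on $B_R\times\mathbb R$, the function $t(r)$ is bounded. So the curve has an endpoint in $Z'$.

Apply Proposition 5.4(b) at this endpoint. On the side from which the curve arrives, $T$ exceeds its value at the endpoint. Hence $T$ decreases on the other side, and the curve continues in $Z'$. Thus $r_1=r_0$, and we may take $\delta=\varepsilon r_0/2$. ∎

*Proof of Proposition 2.4.* In case (b), $Df=0$ on $\{f=c\}$. So for $\beta$ sufficiently negative,
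$$\beta(f-c)+2g+x\cdot Df\ge\eta\quad\text{on }\mathbb R^n.$$
This contradicts Lemma 6.2 with $Z'=Z_*$.

In case (a), take $\delta$ from Lemma 6.3 with $\varepsilon=\eta/(2R)$. Choose regular values $a_1<c<a_2$ with $a_2-a_1<\min(\delta,\eta/2)$. The two level sets have finitely many components $\Gamma_j$, enclosing bounded open sets $D_j$. Put $\mathcal J(x)=\{j:x\in D_j\}$.

Let $\mathcal J_0$ be minimal under inclusion among the sets $\mathcal J(x)$ with $(x,t)\in Z_*$. By Lemma 6.1, the set
$$Z'=Z_*\cap\{x\notin D_j\text{ for all }j\notin\mathcal J_0\}$$
is invariant. By minimality, $\mathcal J=\mathcal J_0$ on $Z'$.

Off the surfaces $\Gamma_j$, we have $f(x)>a_i$ exactly when an odd number of components of $\{f=a_i\}$ enclose $x$. A point of $\Gamma_j$ is a limit of points just outside $\overline D_j$ with the same set $\mathcal J$. Hence one of the following holds throughout $Z'$:
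$$f\le a_1,\qquad f\ge a_2,\qquad a_1\le f\le a_2 .$$

The first two alternatives contradict Lemma 6.2 with $\theta=0$ and $\beta=-1$ or $\beta=1$, respectively.

In the third, $g\ge\eta/2$ and $\operatorname{osc}_{Z'}f<\delta$. Lemma 6.3 then gives $|Df|<\eta/(2R)$ on $Z'$. Since $|x|<R$ there, we get $2g+x\cdot Df\ge\eta/2$ on $Z'$. This contradicts Lemma 6.2 with $\beta=0$ and $\theta=1$.

Proposition 2.4, and with it Theorem 1, is proved. ∎
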